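# Threshold Random Access under Dependent Fading: A Sharp Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatsis, Ribeiro and Pappas proved that channel thresholds give minimum-power random access for wireless control loops when fading is independent across sensors. We extend this theorem to dependent fading and to fading-dependent interference. Each sensor has an explicit constant $\Lambda_i\ge1$. Switching to thresholds costs no sensor any energy and divides the success rate of sensor $i$ by at most $\Lambda_i$, whatever the size of the network. If all $\Lambda_i=1$, one threshold profile minimizes every sensor's power simultaneously. This condition is sharp, and relaxing it to $\Lambda_i\le1+\varepsilon$ makes the design NP-hard. We also characterize the fading laws for which the original theorem holds, and we show that the optimal thresholds can be learned from acknowledgments.

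## 1. Known results and what is new

In [1], $m$ control loops share a wireless channel. A Lyapunov requirement on loop $i$ reduces to a minimum packet success rate $c_i$, and total transmit power is minimized. Theorem 1 of [1] shows that thresholds are optimal under these assumptions:

- fading is independent across sensors and non-atomic;
- collision probabilities do not depend on the fading;
- the decoding curve is continuous and strictly increasing;
- the targets are strictly feasible.

Theorem 2 of [1] computes the thresholds by a dual method. It uses exact expectations and an access point that knows all collision probabilities, and it gives no rate. The framework was later extended to energy harvesting [2].

In some directions more is known. Menache and Shimkin showed that, on a collision channel with independent channel states, one threshold equilibrium is best for all users [3]. They proved the analogous statement for multipacket reception when each user is restricted to a one-parameter family of policies [4]. Lyu, Chew and Wong obtained such a least equilibrium for interference graphs without fading [5]. These papers also give distributed iterations. For throughput objectives, see [6].

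The least-equilibrium property *within* the threshold class (Lemma 1 below) is therefore known. I know of no earlier result on the global optimality of thresholds in this problem under dependent fading. The difficulty is that moving transmissions to better channel states can then increase collisions.

The new results are as follows.

1. **Theorem 1** gives exact or approximate optimality of thresholds under dependent fading. It needs none of the four assumptions above and contains Theorem 1 of [1].
2. **Theorem 2** shows that its condition and its loss factor are sharp, and that the same condition separates polynomial time from NP-hardness.
3. **Theorem 3** characterizes the joint laws with continuous marginals for which Theorem 1 of [1] remains true. For correlated log-normal fading the answer is a sign condition.
4. **Theorem 4** gives a protocol without coordination. With high probability it never exceeds any sensor's optimal transmission rate, and its finite-time guarantee needs no feasibility margin.

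## 2. Model and results

### 2.1 Model

The channel vector $H=(H_1,\dots,H_m)$ is i.i.d. over slots. Its coordinates take values in Borel subsets of $\mathbb R$ and may be dependent. A *rule* for sensor $i$ is a measurable function $\alpha_i$ with values in $[0,1]$. The sensor transmits with probability $\alpha_i(H_i)$, using a private coin. Rules that agree almost surely are identified. A *profile* is a vector of rules.

If sensor $i$ transmits and $S$ is the set of other transmitters, its packet is delivered with probability
$$r_i(S,h)=q_i(h_i)\,g_i(S,h),$$
where $q_i$ and $g_i$ are measurable with values in $[0,1]$. We assume:

**(A1)** $g_i(S,h)$ is nondecreasing in $h_i$ and nonincreasing in $S$.

**(A2)** There is a nondecreasing function $b_i>0$ such that, for $k\ne i$ and $i,k\notin S$, the quantity $[r_k(S,h)-r_k(S\cup\{i\},h)]/b_i(h_i)$ is nonincreasing in $h_i$.

The *collision model* of [1] is the case $g_i=\prod_{j\in S}(1-\kappa_{ji})$, with constants $\kappa_{ji}\in[0,1]$ and $b_i\equiv1$.

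Let $a_i(\alpha)=\mathbb E\,\alpha_i(H_i)$ be the transmission rate. Let $s_i(\alpha)$ be the probability that $i$ transmits and is delivered. For powers $p_i>0$ and targets $c\in[0,1]^m$, the problem is
$$\text{minimize }\sum_i p_i\,a_i(\alpha)\quad\text{subject to}\quad s_i(\alpha)\ge c_i\ \text{ for all } i. \tag{P}$$

A rule $\theta$ is a *threshold rule* if $h<h'$ and $\theta(h)>0$ imply $\theta(h')=1$. It equals 0 below some level and 1 above it, and it randomizes only at that level.

### 2.2 The main theorem

For each $i$, choose a hidden variable $Z_i$ such that, given $Z_i$ and the other channels $H_{-i}$, the state $H_i$ has a jointly measurable density $f_i(h\mid Z_i)>0$ with respect to a fixed $\sigma$-finite measure. For example, $Z_i$ may be an unobserved shadowing variable. If $H$ has a positive joint density, one can always take $Z_i=H_{-i}$. Put
$$\psi_i^{z,z'}(h)=\frac{q_i(h)}{b_i(h)}\cdot\frac{f_i(h\mid z)}{f_i(h\mid z')}.$$
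Let $\Lambda_i$ be the least constant in $[1,\infty)$ such that
$$\psi_i^{z,z'}(h)\le\Lambda_i\,\psi_i^{z,z'}(h')\qquad\text{for all } h<h' \text{ and all } z,z', \tag{1}$$
with $\Lambda_i=\infty$ if there is none.

Thus $\Lambda_i=1$ means that $q_i/b_i$ times any likelihood ratio is nondecreasing. The constant involves only $q_i$, $b_i$ and $f_i$. It does not involve $m$ or the law of $Z_i$.

**Theorem 1.** Suppose all $\Lambda_i$ are finite.

**(a)** In any profile, the rule of sensor $i$ can be replaced by a threshold rule so that $a_i$ does not increase, no $s_k$ with $k\neq i$ decreases, and $s_i$ is divided by $\Lambda_i$. This part uses (1) only for sensor $i$.

**(b)** If $c$ is feasible, there is a threshold profile $\theta^*$ such that, for every $i$ and every profile $\alpha$ feasible for $c$,
$$s_i(\theta^*)=c_i/\Lambda_i,\qquad a_i(\theta^*)\le a_i(\alpha).$$

**(c)** If $c$ is feasible and all $\Lambda_i=1$, then $\theta^*$ solves (P) for every $p$. If all $\psi_i^{z,z'}$ are strictly increasing, it is the unique solution.

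In the setting of [1], take $Z_i$ constant and $f_i\equiv1$ with respect to the law of $H_i$. Then $\psi_i=q_i$ and $\Lambda_i=1$. So (c) recovers the threshold theorem of [1], with thresholds that do not depend on $p$.

**Corollary 1.** Suppose all $\Lambda_i=1$. Replace the constraints in (P) by $s_i\in C_i$, where the $C_i\subseteq[0,1]$ are arbitrary closed sets. If this problem is feasible, it is solved by $\theta^*$ for the targets $c_i=\min C_i$.

For example, for a plant with closed-loop and open-loop matrices $A_c$ and $A_o$, one may take
$$C_i=\{s\in[0,1]:\ sA_c\otimes A_c+(1-s)A_o\otimes A_o \text{ has spectral radius at most } \rho_i\}.$$
This is the exact mean-square decay requirement. It can be nonconvex, which is the difficulty left open in [1, Remark 3].

Unbounded likelihood ratios can make $\Lambda_i$ infinite. A cutoff often repairs this.

**Corollary 2.** Suppose (1) holds with a finite constant $\Lambda_i'\ge1$ for $h<h'\le L_i$. For every profile $\alpha$ there is a profile $\alpha'$ of rules $\theta_i(h)\mathbf 1\{h\le L_i\}$, with each $\theta_i$ a threshold rule, such that
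$$a_i(\alpha')\le a_i(\alpha),\qquad s_i(\alpha')\ge\bigl(s_i(\alpha)-\mathbb P(H_i>L_i)\bigr)/\Lambda_i'.$$

**Examples.** Examples 1 and 2 use the collision model with $q_i(h)=e^{-\beta/h}$ on $h>0$. The vector $(Z_1,\dots,Z_m)$ has an *arbitrary* law on $[z_0,z_0+\Delta]^m$, where $z_0,\Delta>0$. Given this vector, the channels are independent.

1. *Fisher–Snedecor fading with correlated shadowing.* Here $f(h\mid z)\propto h^{n_1-1}(h+z)^{-n_1-n_2}$, so
$$(\log\psi)'(h)>\bigl(\beta-(n_1+n_2)\Delta\bigr)/h^2.$$
Thresholds are uniquely optimal, for every $m$, whenever $\beta\ge(n_1+n_2)\Delta$.

2. *Rayleigh fading with correlated shadowing.* Here $f(h\mid z)=ze^{-zh}$, so $(\log\psi)'(h)\ge\beta/h^2-\Delta$. Corollary 2 applies with $L_i=\sqrt{\beta/\Delta}$ and $\Lambda_i'=1$. Each success rate drops by at most $e^{-z_0\sqrt{\beta/\Delta}}$, for every $m$.

3. *SINR reception at low SNR.* Let the channels be independent on $(0,\bar h]$, and let $r_i=Q\bigl(h_i/(N+\sum_{j\in S}h_j)\bigr)$. Suppose $Q$ is convex and nondecreasing on $[0,\bar h/N]$, with $Q(0)=0$. Then $r_i/h_i$ is nondecreasing in $h_i$. The loss caused by sensor $i$ is concave in $h_i$ and vanishes at 0. So (A1) and (A2) hold with $q_i(h)=h/\bar h$ and $b_i(h)=h$, and $\Lambda_i=1$.

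### 2.3 Sharpness

Call a sensor $(q,f)$ *regular* if its state set is finite with counting measure or an interval with Lebesgue measure, and $q$ and every $f(\cdot\mid z)$ are positive and continuous.

**Theorem 2.** Consider the collision model.

**(a)** Every regular sensor with $\Lambda>1$ is sensor 1 of a two-sensor network, with $\Lambda_2=1$ and strictly feasible targets, in which no feasible profile gives sensor 1 a threshold rule.

**(b)** Suppose a regular sensor has two channel states, and let $1\le\Lambda'<\Lambda$. It is sensor 1 of a two-sensor network, with $\Lambda_2=1$ and feasible targets $c$, in which a threshold rule for sensor 1 and $s_2\ge c_2$ together force $s_1<c_1/\Lambda'$.

**(c)** Let the input be a finite-state instance with rational data and a tabulated joint law, together with an integer $n$ in unary. The task is to distinguish "$c$ is feasible" from "no profile has $s_i\ge c_i-1/n$ for all $i$." This takes polynomial time when all $\Lambda_i=1$. For every fixed $\varepsilon>0$, it is NP-hard for instances with $m=2$ and $\Lambda_1,\Lambda_2\le1+\varepsilon$.

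By Theorems 1(a) and 2(a), a regular sensor can be restricted to thresholds without loss in every collision network **if and only if** $\Lambda=1$.

### 2.4 All decoding curves at once

Now fix the whole joint law, with continuous marginals. Fix also sets $N_i\subseteq\{1,\dots,m\}\setminus\{i\}$, and consider collision models with $\kappa_{ji}=0$ for $j\notin N_i$. For a Borel set $A_j$, let $A_j^*$ be an upper half-line with $\mathbb P(H_j\in A_j^*)=\mathbb P(H_j\in A_j)$.

**Theorem 3.** The following are equivalent.

**(i)** For every continuous, strictly increasing decoding curve, all $\kappa$ and $p$, and every strictly feasible $c$, some threshold profile solves (P).

**(ii)** For all nondecreasing $q_i$, all $\kappa$, and every feasible $c$, one feasible threshold profile minimizes every $a_i$ simultaneously.

**(iii)** For all $i$, all $J\subseteq N_i$, and all Borel sets $A_j$,
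$$\mathbb P(H_i\in A_i,\ H_j\notin A_j\ \forall j\in J)\le\mathbb P(H_i\in A_i^*,\ H_j\notin A_j^*\ \forall j\in J). \tag{2}$$

Suppose each $H_i$ is a strictly increasing function of $X_i$, where $X\sim N(0,R)$ and $R$ is a nonsingular correlation matrix. Then (i)–(iii) hold if and only if, for every $i$,
$$R_{ij}\le0\ \text{ for } j\in N_i,\qquad R_{jk}\ge0\ \text{ for } j,k\in N_i. \tag{3}$$

For two mutually interfering log-normal channels, the theorem of [1] therefore holds exactly when $R_{12}\le0$. For three or more, it holds exactly when they are independent.

### 2.5 Learning from acknowledgments

Return to the general model. Sensor $i$ knows only $c_i$, the marginal law of its own channel, and a confidence parameter $K\ge3$. It joins at an arbitrary fixed slot and then counts its own slots $t=1,2,\dots$. Put
$$\delta_t=t^{-1/3},\qquad \varepsilon_t=\delta_t^2/\ln(Kt).$$
Starting from $x_{i,1}=0$, it uses the threshold rule of rate $\min(x_{i,t},1)$. It observes its delivery indicator $\gamma_{i,t}$, which is 0 when it is silent, and updates
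$$x_{i,t+1}=\max\{0,\ x_{i,t}+\varepsilon_t(c_i-2\delta_t-\gamma_{i,t})\}. \tag{4}$$

**Theorem 4.** Suppose some threshold profile is feasible. Let $a^*$ be the least rate vector of a feasible threshold profile (Lemma 1). With probability at least $1-mK^{-4}$, the following hold for all $i$, $t$ and $T$:
$$x_{i,t}\le a_i^*,\qquad \sum_{t=1}^T\gamma_{i,t}\ge c_iT-T^{2/3}\bigl(3+\ln(KT)\bigr),\qquad \lim_{t\to\infty}x_{i,t}=a_i^*.$$

Under Theorem 1(c) or the conditions of Theorem 3, the limit is the global optimum of (P).

## 3. Threshold profiles

Any two threshold rules are pointwise comparable, so a threshold rule is determined almost surely by its rate. To construct one of each rate, take a private uniform variable $V_i$ and set
$$U_i=\bigl[\mathbb P(H_i>h)+V_i\,\mathbb P(H_i=h)\bigr]_{h=H_i}.$$
Then $U_i$ is uniform on $[0,1]$. Transmitting when $U_i\le a$ defines a threshold rule $\theta_i^a$ of rate $a$, which is nondecreasing in $a$. Write
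$$\sigma_i(a)=s_i(\theta_1^{a_1},\dots,\theta_m^{a_m}).$$

The next lemma is the order argument of [4, 5], included for completeness.

**Lemma 1.** The function $\sigma_i$ is nondecreasing in $a_i$, nonincreasing in each other coordinate, and 1-Lipschitz in every coordinate. Also $\sigma_i(a)\le a_i$.

If $F=\{a\in[0,1]^m:\sigma(a)\ge c\}$ is nonempty, it has a least element $a^*$, and $\sigma(a^*)=c$. Moreover,
$$\sigma_i(a)\ge c_i-(a_i^*-a_i)\qquad\text{whenever } 0\le a\le a^*. \tag{5}$$

*Proof.* Use the same $H$ and $U$ for all $a$. Raising $a_j$ by $\eta$ adds $j$ to the transmitters on an event of probability $\eta$ and changes nothing else. With (A1), this gives the first assertions.

The set $F$ is compact. It is closed under coordinatewise minima: if $a,a'\in F$ and $a_i\le a_i'$, then $\sigma_i(a\wedge a')\ge\sigma_i(a)\ge c_i$. Hence a minimizer $a^*$ of $\sum_i a_i$ on $F$ is its least element.

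If $\sigma_i(a^*)>c_i$, then $a_i^*>0$, and lowering $a_i^*$ slightly stays in $F$. This is impossible, so $\sigma(a^*)=c$. Finally, (5) follows from monotonicity in the other coordinates and the Lipschitz bound in $a_i$. ∎

## 4. Proof of Theorem 1

The proof is an exchange argument in the style of Neyman–Pearson and Karlin–Rubin [7]. The key point is that one exchange controls the energy and the harm to every other sensor at once.

### Part (a)

Fix $i$ and the other rules. Drop the index $i$ from $\alpha,q,b,f,Z,\Lambda$. Write $\langle\cdot\rangle$ for integration against the law of $H_i$.

**Step 1: gains and costs.** Let $S$ be the random set of other transmitters. Define the random functions
$$G(h)=g_i(S,(h,H_{-i})),\qquad D_i(h)=1,$$
and, for $k\ne i$,
$$D_k(h)=\mathbf 1\{k\in S\}\Bigl[r_k\bigl(S\setminus\{k\},(h,H_{-i})\bigr)-r_k\bigl((S\setminus\{k\})\cup\{i\},(h,H_{-i})\bigr)\Bigr].$$
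All take values in $[0,1]$. By (A1) and (A2), $G$ is nondecreasing and every $D_k/b$, including $D_i/b$, is nonincreasing.

The marginal density $\varphi(h)=\mathbb E f(h\mid Z)$ is positive. It is finite outside a null set, which we discard. Put
$$w(h)=\frac{q(h)\,\mathbb E[f(h\mid Z)G(h)]}{\varphi(h)},\qquad d_k(h)=\frac{\mathbb E[f(h\mid Z)D_k(h)]}{\varphi(h)}.$$
Note that $d_i\equiv1$. Given $(Z,H_{-i},S)$, the state $H_i$ has density $f(\cdot\mid Z)$. Therefore
$$s_i=\langle\alpha w\rangle,\qquad a_i=\langle\alpha d_i\rangle,\qquad s_k=s_k^0-\langle\alpha d_k\rangle\quad(k\ne i), \tag{6}$$
where $s_k^0$ is the success rate of $k$ when $i$ is silent.

**Step 2: a cross inequality.** For $h<h'$ and every $k$,
$$d_k(h')\,w(h)\le\Lambda\,d_k(h)\,w(h'). \tag{7}$$
To see this, let $(Z',D_k')$ be a copy of $(Z,D_k)$ that is independent of $(Z,G)$. By (1),
$$q(h)f(h\mid Z)f(h'\mid Z')\,b(h')\le\Lambda\,q(h')f(h'\mid Z)f(h\mid Z')\,b(h).$$
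Multiply this by the inequalities $G(h)\le G(h')$ and $D_k'(h')/b(h')\le D_k'(h)/b(h)$. Taking expectations and dividing by $\varphi(h)\varphi(h')$ gives (7).

**Step 3: the exchange.** With $k=i$, (7) shows that $\{w>0\}$ is an upper set. The map $a\mapsto\langle\theta_i^aw\rangle$ is continuous and runs from 0 to $\langle w\rangle$. So we can choose $a$ such that the threshold rule $\theta=\theta_i^a\,\mathbf 1\{w>0\}$ satisfies
$$\langle\theta w\rangle=\langle\alpha w\rangle/\Lambda.$$

Let $u=(\theta-\alpha)_+$, $v=(\alpha-\theta)_+$ and $\mu=\langle\min(\alpha,\theta)w\rangle$. Then
$$\Lambda\langle uw\rangle=\langle\alpha w\rangle-\Lambda\mu\le\langle\alpha w\rangle-\mu=\langle vw\rangle. \tag{8}$$

If $u(h')v(h)>0$, then $\theta(h')>0$, $\theta(h)<1$ and $h\ne h'$. Hence $h<h'$. Multiply (7) by $u(h')v(h)$ and integrate in both variables. With (8), this gives
$$\langle ud_k\rangle\langle vw\rangle\le\Lambda\langle vd_k\rangle\langle uw\rangle\le\langle vd_k\rangle\langle vw\rangle.$$

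If $\langle vw\rangle>0$, we obtain $\langle ud_k\rangle\le\langle vd_k\rangle$. If $\langle vw\rangle=0$, then $\langle uw\rangle=0$ by (8). Since $u$ vanishes where $w=0$, this forces $u=0$ almost surely, and the same inequality holds.

Thus $\langle\theta d_k\rangle\le\langle\alpha d_k\rangle$ for every $k$. By (6), this proves (a).

### Part (b)

Let $\alpha$ be feasible, and apply (a) to the sensors in turn. The rate $s_i$ is divided by $\Lambda_i$ at the turn of sensor $i$ and does not decrease at any other turn. We end with threshold rates $a\le a(\alpha)$ satisfying $\sigma_i(a)\ge c_i/\Lambda_i$.

Let $a^*$ be given by Lemma 1 for the targets $c_i/\Lambda_i$, and let $\theta^*$ have rates $a^*$. This profile does not depend on $\alpha$. It meets those targets with equality, and $a^*\le a\le a(\alpha)$.

### Part (c)

Optimality follows from (b). Now suppose all $\psi_i^{z,z'}$ are strictly increasing. Step 2 with $k=i$ is then strict on the event $\{G(h)>0\}$. So $h<h'$ and $w(h)>0$ imply $w(h)<w(h')$.

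Let $\alpha$ be optimal, so that $a(\alpha)=a^*$. Apply the exchange to sensor $i$. The result is feasible, so its rate cannot fall below $a_i^*$. Hence $\langle u\rangle=\langle v\rangle$. Also $\langle uw\rangle=\langle vw\rangle$, because $\Lambda=1$.

Whenever $u(h')v(h)>0$, we have $h<h'$ and $w(h')>0$, and hence $w(h)<w(h')$. If $\langle u\rangle>0$, integration gives $\langle u\rangle\langle vw\rangle<\langle v\rangle\langle uw\rangle$, a contradiction. So $u=v=0$ almost surely, and $\alpha_i$ is the threshold rule of rate $a_i^*$. ∎

**Proof of Corollary 1.** Every profile with $s_i\in C_i$ for all $i$ has $s\ge c$, so its rates are at least those of $\theta^*$. Moreover $s_i(\theta^*)=c_i\in C_i$. ∎

**Proof of Corollary 2.** At the turn of sensor $i$, first multiply its rule by $\mathbf 1\{h\le L_i\}$. This does not raise $a_i$, harms no other sensor, and lowers $s_i$ by at most $\mathbb P(H_i>L_i)$. Then run Steps 2 and 3 with all rules and integrals restricted to $h\le L_i$. ∎

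## 5. Proof of Theorem 2

### A test network

Fix hidden states $z,z'$. Write $\mathbb E_z$ and $\mathbb P_z$ for the law with density $f(\cdot\mid z)$, and put $\psi=\psi^{z,z'}$.

Let $H_2$ be a fair bit. Set $Z_1=z$ if $H_2=0$, and $Z_1=z'$ if $H_2=1$. Take
$$q_2(0)=0,\qquad q_2(1)=1,\qquad \kappa_{21}=1,\qquad \kappa_{12}=\kappa\in(0,1).$$
With $Z_2=H_1$, we have $\Lambda_2=1$ because $q_2(0)=0$.

Let $\alpha$ be a rule and $\theta$ a threshold rule with $\mathbb E_{z'}\alpha=\mathbb E_{z'}\theta$. If sensor 1 uses $\alpha$ and sensor 2 transmits exactly when $H_2=1$, the success rates are
$$c_1=\tfrac12\mathbb E_z[\alpha q]=\tfrac12\mathbb E_{z'}[\alpha\psi],\qquad c_2=\tfrac12(1-\kappa\,\mathbb E_{z'}\alpha).$$

Now take any profile with $s_2\ge c_2$ in which sensor 1 uses a threshold rule $\theta'$. Let $y$ be the probability that sensor 2 transmits when $H_2=1$. Since $s_2=\frac12y(1-\kappa\,\mathbb E_{z'}\theta')$, we get
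$$y\ge1-\kappa,\qquad \mathbb E_{z'}\theta'\le\mathbb E_{z'}\theta.$$
Threshold rules are comparable and $f>0$, so $\theta'\le\theta$ almost everywhere. Consequently
$$s_1\le\tfrac12\mathbb E_z[\theta q]+\tfrac12(1-y)\le\tfrac12\bigl(\mathbb E_{z'}[\theta\psi]+\kappa\bigr). \tag{9}$$

### Part (a)

Since $\Lambda>1$, we can choose $z,z'$ and $h<h'$ with $\psi(h)>\psi(h')$. By regularity there are sets $I,I'$ of positive measure with $\sup I<\inf I'$ and $\inf_I\psi>\sup_{I'}\psi$.

Let $\theta$ be a threshold rule equal to 0 on $I$ and 1 on $I'$. For small $\eta>0$,
$$\alpha=\theta+\eta\,\frac{\mathbf 1_I}{\mathbb P_{z'}(I)}-\eta\,\frac{\mathbf 1_{I'}}{\mathbb P_{z'}(I')}$$
is a rule. It satisfies $\mathbb E_{z'}\alpha=\mathbb E_{z'}\theta$ and $\mathbb E_{z'}[\alpha\psi]>\mathbb E_{z'}[\theta\psi]$. For small $\kappa$, (9) shows that no profile with a threshold rule for sensor 1 meets $c$.

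The success vectors of such profiles form a compact set, being a continuous image of $[0,1]^3$. So none meets $(1-\epsilon)c$ for small $\epsilon>0$. These targets are strictly feasible because $c_1,c_2>0$.

### Part (b)

Let the states be $h<h'$, and choose $z,z'$ with $\psi(h)>\Lambda'\psi(h')$. For small $\eta>0$ take
$$\alpha=\frac{\eta\,\mathbf 1_{\{h\}}}{f(h\mid z')},\qquad \theta=\frac{\eta\,\mathbf 1_{\{h'\}}}{f(h'\mid z')}.$$
Then $c_1=\eta\psi(h)/2$. By (9), $s_1\le(\eta\psi(h')+\kappa)/2$, which is less than $c_1/\Lambda'$ for small $\kappa$.

### Part (c)

*Algorithm.* Start from $a=0$. While some $i$ has $\sigma_i(a)<c_i-1/n$, raise that $a_i$ by $1/n$. Reject if a coordinate exceeds 1, and accept if the loop ends. There are at most $mn+1$ increments, and $\sigma$ is computed exactly from the table in polynomial time.

Acceptance exhibits a profile with $s_i\ge c_i-1/n$ for all $i$. If $c$ is feasible and all $\Lambda_i=1$, then $a^*$ exists by Theorem 1. By (5), every increment preserves $a\le a^*$, so the algorithm accepts.

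*Hardness.* General two-agent team problems are known to be NP-hard [8]. For our restricted class we reduce from MAX-CUT, using the incidence-matrix device familiar from the cut norm [9].

Orient a graph $(V,E)$ and let $B\in\{0,\pm1\}^{E\times V}$ be its signed incidence matrix. Fix a rational $\eta\in(0,1)$ with $\bigl(\frac{1+\eta}{1-\eta}\bigr)^2\le1+\varepsilon$. The two state sets are $E\times\{\pm1\}$ and $V\times\{\pm1\}$, numbered arbitrarily, with joint law
$$\mathbb P\bigl((e,\xi),(v,\zeta)\bigr)=\frac{1-\eta\,\xi\zeta B_{ev}}{4|E||V|}.$$
Take $q_1=q_2\equiv1$ and $\kappa_{12}=\kappa_{21}=1$. The marginals are uniform, and the conditional densities with respect to them lie in $[1-\eta,1+\eta]$. Hence $\Lambda_1,\Lambda_2\le1+\varepsilon$.

Put $x=2\alpha_1-1$ and $y=2\alpha_2-1$, with means $\bar x$ and $\bar y$. Define $\hat x_e=\frac12(x(e,1)-x(e,-1))$, and define $\hat y_v$ likewise. From $4s_1=\mathbb E(1+x)(1-y)$ and $4s_2=\mathbb E(1-x)(1+y)$ we obtain
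$$4\min(s_1,s_2)=1-\bigl(|\bar x-\bar y|+\bar x\bar y\bigr)+\frac{\eta\,\hat x^{\mathsf T}B\hat y}{|E||V|}.$$

The bracket is nonnegative. This is clear if $\bar x\bar y\ge0$, and otherwise it equals $|\bar x|+|\bar y|-|\bar x||\bar y|$.

The bilinear form $\hat x^{\mathsf T}B\hat y$ is maximized over the cubes at sign vectors. Its maximum is $\max_{\hat y}\sum_{uv\in E}|\hat y_u-\hat y_v|$, which is twice the maximum cut. The choice $x(e,\xi)=\xi\hat x_e$ and $y(v,\zeta)=\zeta\hat y_v$ attains this maximum and makes the bracket vanish. Therefore
$$\max_\alpha\min(s_1,s_2)=\frac14+\frac{\eta\cdot\mathrm{maxcut}}{2|E||V|}.$$
To decide whether $\mathrm{maxcut}\ge k$, take $c_1=c_2=\frac14+\frac{\eta k}{2|E||V|}$ and $n=\lfloor 2|E||V|/\eta\rfloor+1$. ∎

## 6. Proof of Theorem 3

That (ii) implies (i) is immediate.

**(iii) implies (ii).** By Lemma 1, it suffices to prove $s_i(\alpha)\le\sigma_i(a(\alpha))$ for every $\alpha$ and $i$.

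Fix $i$. As a function of one rule $\alpha_j$, the rate $s_i$ equals a constant plus $\mathbb E[\alpha_j(H_j)\chi(H_j)]$ for some bounded $\chi$. Since $H_j$ has no atoms, among rules of a given rate this is maximized by an indicator: take a superlevel set of $\chi$, splitting a level set if necessary. Treating one sensor at a time, we may assume $\alpha_j=\mathbf 1_{A_j}$ for all $j$.

For $J\subseteq N_i$ put $\pi_J=\prod_{j\in J}\kappa_{ji}\prod_{j\in N_i\setminus J}(1-\kappa_{ji})$. Expanding the collision product and writing $q_i=\int_0^1\mathbf 1\{q_i>t\}\,dt$ gives
$$s_i=\sum_{J\subseteq N_i}\pi_J\int_0^1\mathbb P\bigl(H_i\in A_i\cap\{q_i>t\},\ H_j\notin A_j\ \forall j\in J\bigr)\,dt.$$
The set $\{q_i>t\}$ is an upper set, so $(A_i\cap\{q_i>t\})^*\subseteq A_i^*\cap\{q_i>t\}$ up to a null set. By (2), replacing every $A_j$ by $A_j^*$ does not decrease any term. The resulting sum is $\sigma_i(a(\alpha))$.

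**(i) implies (iii).** Suppose (2) fails for some $i$, $J$ and sets $A_j$. Delete from $J$ every $j$ for which $A_j$ is null, and take $A_j=\mathbb R$ for $j\notin J\cup\{i\}$. Set $\kappa_{ji}=1$ for $j\in J$, and set all other collision probabilities to 0.

Let $\alpha_j=\mathbf 1_{A_j}$ and $a^0=a(\alpha)$. Compute $\sigma$ and $c=s(\alpha)$ with $q\equiv1$. Then $c_j=a_j^0>0$ for $j\ne i$, and the failure of (2) says that $c_i>\sigma_i(a^0)$.

Now use a continuous, strictly increasing decoding curve with values in $(1-1/n,1)$. For this curve, $\alpha$ is strictly feasible for the targets $(1-1/n)c$. By (i) with $p_j=1$, there are threshold rates $a^n$ with
$$\sum_ja_j^n\le\sum_ja_j^0,\qquad \sigma(a^n)\ge(1-1/n)c.$$
A limit point $a$ satisfies $\sigma(a)\ge c$ and $\sum_j a_j\le\sum_j a_j^0$. Hence $a_j\ge a_j^0$ for $j\ne i$, and so $a_i\le a_i^0$. Then $\sigma_i(a)\le\sigma_i(a^0)<c_i$, a contradiction.

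**The Gaussian case.** We use Neeman's extension of Borell's inequality [10]:

> If $(Y_1,\dots,Y_k)$ is jointly Gaussian with standard normal coordinates and nonnegative correlations, then $\mathbb P(Y_l\in B_l\ \forall l)\le\mathbb P(Y_l\ge t_l\ \forall l)$ for all Borel sets $B_l$, where $\mathbb P(Y_l\ge t_l)=\mathbb P(Y_l\in B_l)$.

Inequality (2) is unchanged by strictly increasing transformations of the coordinates, so take $H=X$. Under (3), the vector $(X_i,(-X_j)_{j\in J})$ has nonnegative correlations, and the quoted inequality is exactly (2).

Conversely, recall that $\mathbb P(X_j>0,X_k>0)=\frac14+\frac1{2\pi}\arcsin R_{jk}$.

- If $R_{ij}>0$ for some $j\in N_i$, then $J=\{j\}$, $A_i=(0,\infty)$ and $A_j=(-\infty,0)$ violate (2).
- If $R_{jk}<0$ for some $j,k\in N_i$, then $J=\{j,k\}$, $A_i=\mathbb R$, $A_j=(0,\infty)$ and $A_k=(-\infty,0)$ violate (2). ∎

## 7. Proof of Theorem 4

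Update (4) is a Robbins–Monro recursion with a vanishing downward bias. Fix $i$, use its clock, and write $x_t$, $\gamma_t$, $c$, $a$ for $x_{i,t}$, $\gamma_{i,t}$, $c_i$, $a_i^*$.

Let $\mathbf x_t$ be the vector of rates in use at that slot, with 0 for sensors that have not joined. Let $\mathcal F_t$ be the history before the slot. Then $\mathbb E[\gamma_t\mid\mathcal F_t]=\sigma_i(\mathbf x_t)$.

**Step 1: no overshoot.** Let $\tau$ be the first slot at which some sensor's iterate exceeds its coordinate of $a^*$. We show that
$$\mathbb P(\tau<\infty,\ x_\tau>a)<K^{-4}. \tag{10}$$

If $c=0$, then $x_t\equiv0$ and (10) is trivial. Otherwise let $t_0$ be the first $t$ with $2\delta_t<c$. Then $t_0\ge9$, and $x_t=0$ for $t\le t_0$. For $t\ge t_0$ we have $a\ge c>2\delta_t$ and $\varepsilon_t\le\delta_t/2$. Define
$$\lambda_t=8\delta_t/\varepsilon_t,\qquad e_t=e^{-\lambda_t\delta_t/2}=(Kt)^{-4},\qquad Y_t=\min\{1,e^{\lambda_t(x_t-a)}\}.$$
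Since $\lambda_t$ increases, $Y_{t+1}\le e^{\lambda_t(x_{t+1}-a)}$. Let $t_0\le t<\tau$. There are two cases.

*Case $x_t<a-\delta_t$.* Then $x_{t+1}\le a-\delta_t/2$, so $Y_{t+1}\le e_t$.

*Case $x_t\ge a-\delta_t$.* By (5), $\sigma_i(\mathbf x_t)\ge c-\delta_t$. So $\xi_t=c-2\delta_t-\gamma_t$ has conditional mean at most $-\delta_t$, and it lies in an interval of length 1. Hoeffding's lemma gives
$$\mathbb E[e^{8\delta_t\xi_t}\mid\mathcal F_t]\le e^{-8\delta_t^2+(8\delta_t)^2/8}=1.$$
By (4),
$$Y_{t+1}\le Y_te^{8\delta_t\xi_t}+e^{-\lambda_ta}\le Y_te^{8\delta_t\xi_t}+e_t.$$

In both cases $\mathbb E[Y_{t+1}\mid\mathcal F_t]\le Y_t+e_t$. Also $Y_{t_0}\le e_{t_0}$. For every $T\ge t_0$, therefore,
$$\mathbb E\bigl[\mathbf 1\{\tau>t_0\}\,Y_{\tau\wedge T}\bigr]\le e_{t_0}+\sum_{t\ge t_0}e_t\le K^{-4}\Bigl(9^{-4}+\sum_{t\ge9}t^{-4}\Bigr).$$
On the event in (10) we have $\tau>t_0$ and $Y_\tau=1$. Letting $T\to\infty$ proves (10).

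A union bound gives $\mathbb P(\tau=\infty)\ge1-mK^{-4}$. From now on we work on this event.

**Step 2: deliveries.** By (4), $c-2\delta_t-\gamma_t\le(x_{t+1}-x_t)/\varepsilon_t$. Since $0\le x_t\le1$ and $1/\varepsilon_t$ increases, summation by parts gives
$$\sum_{t\le T}(c-2\delta_t-\gamma_t)\le x_{T+1}/\varepsilon_T\le T^{2/3}\ln(KT).$$
Together with $2\sum_{t\le T}\delta_t\le3T^{2/3}$, this is the stated bound.

**Step 3: convergence.** Let $\ell_j=\liminf_t x_{j,t}$. It suffices to show that $\sigma_i(\ell)\ge c_i$ for every $i$. Lemma 1 then gives $\ell\ge a^*$, while the iterates never exceed $a^*$.

The martingale $M_t=\sum_{u<t}\varepsilon_u(\sigma_i(\mathbf x_u)-\gamma_u)$ converges almost surely, because $\sum\varepsilon_t^2<\infty$.

Suppose $\sigma_i(\ell)<c$, and put $\eta=(c-\sigma_i(\ell))/(m+2)$. At all late times, $2\delta_t\le\eta$ and the rate of every sensor $j$ is at least $\ell_j-\eta$. If also $x_t\le\ell_i+\eta$, then Lemma 1 gives $\sigma_i(\mathbf x_t)\le\sigma_i(\ell)+m\eta$, and so
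$$x_{t+1}\ge x_t+\eta\varepsilon_t+M_{t+1}-M_t. \tag{11}$$
Since $\sum\varepsilon_t=\infty$, (11) forces $x_t>\ell_i+\eta$ infinitely often.

For a late $t$ with $x_t\le\ell_i+\eta$, let $u<t$ be the last time with $x_u>\ell_i+\eta$. We have $x_{u+1}\ge x_u-3\varepsilon_u$, so summing (11) gives
$$x_t\ge\ell_i+\eta-3\varepsilon_u+M_t-M_{u+1}=\ell_i+\eta-o(1).$$
Thus $\liminf x_t\ge\ell_i+\eta$, a contradiction. ∎

## 8. Scope

As in [1], fading is i.i.d. over time, and optimality is among rules that use the current local channel state. I do not claim that the exponent $2/3$ in Theorem 4 is optimal.

## References

[1] K. Gatsis, A. Ribeiro, G. J. Pappas. Random access design for wireless control systems. arXiv:1605.00627, 2016; *Automatica* 91, 2018. Statements and numbering refer to the arXiv version.

[2] M. Calvo-Fullana, C. Antón-Haro, J. Matamoros, A. Ribeiro. Random access communication for wireless control systems with energy harvesting sensors. arXiv:1801.10141, 2018.

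[3] I. Menache, N. Shimkin. Efficient rate-constrained Nash equilibrium in collision channels with state information. *IEEE INFOCOM*, 2008.

[4] I. Menache, N. Shimkin. Decentralized rate regulation in random access channels. *IEEE INFOCOM*, 2008.

[5] J. Lyu, Y. H. Chew, W.-C. Wong. Aloha games with spatial reuse. arXiv:1304.3640, 2013.

[6] Y. Yu, G. B. Giannakis. Opportunistic medium access for wireless networking adapted to decentralized CSI. *IEEE Trans. Wireless Commun.* 5, 2006.

[7] S. Karlin, H. Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. *Ann. Math. Statist.* 27, 1956.

[8] C. H. Papadimitriou, J. N. Tsitsiklis. On the complexity of designing distributed protocols. *Information and Control* 53, 1982.

[9] N. Alon, A. Naor. Approximating the cut-norm via Grothendieck's inequality. *SIAM J. Comput.* 35, 2006.

[10] J. Neeman. A multidimensional version of noise stability. *Electron. Commun. Probab.* 19, 2014.
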